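# A Seifert genus bound from Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano has defined an operator $\mathsf e$ on the Khovanov homology of a knot, as a quadratic form in dot-sliding homotopies. We prove that $\mathsf e^{3g+1}=0$ on the reduced rational Khovanov homology of every knot of Seifert genus $g$. Unlike the genus bounds previously obtained from Khovanov homology, this one is controlled neither by the slice genus nor by the unknotting number. We extend the bound to surfaces spanning a component of a link, and prove that in this generality it is optimal.

## 1. Introduction

Khovanov homology [Kh00] refines the Jones polynomial, as knot Floer homology refines the Alexander polynomial. On the Alexander side, the relation with Seifert surfaces is well understood: the polynomial bounds the genus $g(K)$, and the homology determines it [OS04]. On the Jones side it has remained obscure. Spectral sequences to Floer theories [KM11, Do24] give detection results for particular knots, but the Alexander grading is not visible on their Khovanov page.

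Some genus bounds do come from Khovanov homology: Rasmussen's invariant [Ra10], its refinements [LS14], and the torsion orders of the deformed theories [Al19, AD19, Sar20]. These arise from cobordisms, and they also bound the unknotting number. In particular they stay bounded on knots of unknotting number one, however large the genus. The question has been whether Khovanov homology gives a bound that depends on the surface being embedded in $S^3$. To our knowledge, none was known.

In this paper we give such a bound. We use the operator $\mathsf e$ constructed by Sano [Sa26a], following the work of Gorsky, Hogancamp and Mellit on HOMFLY–PT homology [GH22, GHM24]. Sano used it to distinguish mutant knots; for recent four-dimensional developments, see [Sa26b, Co26].

### The genus bound

We work over $\mathbb Q$. Let $K$ be a component of an oriented link $L$, with a base point. Travelling once around $K$ in a diagram, we meet a sequence of crossings, each carrying a dot-sliding homotopy $\zeta_j$. The operator
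$$\mathsf e=\sum_{i<j}\zeta_i\zeta_j$$
acts on the reduced Khovanov homology $\widetilde{Kh}(L,K)$. For $L=K$ it is Sano's operator. Put
$$\nu(L,K):=\max\{k\ge 0 : \mathsf e^k\neq0 \text{ on }\widetilde{Kh}(L,K)\},\qquad \nu(K):=\nu(K,K).$$

**Theorem 1.** *Every knot satisfies $\nu(K)\le 3g(K)$.*

This is a special case of the following.

**Theorem 2.** *If $K$ bounds a Seifert surface of genus $g$ that meets $L\setminus K$ transversally in $m$ points, then*
$$\nu(L,K)\le 3g+m.$$

For the proof, present the surface as a disc with $2g$ bands, as one does for genus bounds from quantum invariants [Oh07, LV22]. Sano's formulas describe how dots slide along the two sides of a band. We show that a *cut* across the band can be slid together with the dots. The dots and the cut generate an algebra with a bimodule resolution of length three. It follows that each band contributes at most $3$ to the homological degree of a power of $\mathsf e$.

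The constant obtained in this way is the true one.

**Theorem 3.** *For all $g,m\ge0$ there are a link and a surface for which equality holds in Theorem 2.*

### Connection with HOMFLY–PT homology

The $z$-degree of the HOMFLY–PT polynomial bounds the canonical genus, but not the Seifert genus [Mo86, Tr02]. Accordingly, Theorem 1 has no analogue in HOMFLY–PT homology (Proposition 5.3). The bound appears only after passing to Khovanov homology. Comparison of the two theories also gives the following.

**Theorem 4.** *Every two-bridge knot has $\nu(K)=g(K)$. The invariant $\nu$ is unbounded on knots of unknotting number one, and on ribbon knots.*

### Future directions

1. The examples of Theorem 3 are links. For knots, the best constant in Theorem 1 lies between $1$ and $3$; we have not determined it.
2. One may ask for versions over $\mathbb Z$, and for $\mathfrak{sl}_N$ homology.

### Organization

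Section 2 contains the algebra. In Section 3 we define $\mathsf e$ for a link component and prove Theorem 2. Section 4 proves Theorem 3, and Section 5 proves Theorem 4.

## 2. $\mathcal A$-actions and their truncation

Differentials have degree $1$, and $[\,,\,]$ is the super-commutator. We use the following standard fact repeatedly.

**Lemma 2.1.** *Let $P$ be a complex of projective modules in degrees $\le0$, and let $M$ be a complex with $H^i(M)=0$ for $i<0$. Then homotopy classes of chain maps $P\to M$ correspond bijectively to maps $H^0(P)\to H^0(M)$.*

### 2.1. Differential graded algebra $\mathcal A$

Suppose that, in a graded-commutative dga, $x_0,\dots,x_n$ are cycles of degree $0$ and $d\omega_i=x_{i-1}-x_i$. Telescoping, as in [Sa26a, §3.2], gives
$$d\sum_{i<j}\omega_i\omega_j=(x_0+x_n)\sum_i\omega_i-\sum_i(x_{i-1}+x_i)\,\omega_i. \tag{2.1}$$

Let
$$\mathcal E=\mathbb Q[a,b]/(a^2-b^2)=\mathbb Q[p,r]/(pr),\qquad p=a-b,\quad r=a+b.$$
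On an $\mathcal E$-bimodule, primed letters denote the right action.

**Definition 2.2.** Let $\mathcal A$ be the free graded-commutative $\mathcal E\otimes\mathcal E$-algebra on generators $\alpha,\beta$ of degree $-1$ and $v$ of degree $-2$, with
$$d\alpha=a-a',\qquad d\beta=b-b',\qquad dv=(a+a')\alpha-(b+b')\beta .$$

This is a complex of free bimodules with $H^0(\mathcal A)=\mathcal E$. It is a variant, for two oppositely oriented strands, of the dga of [GHM24, Sa26a]. By (2.1), there is a map of dgas $\Delta\colon\mathcal A\to\mathcal A\otimes_{\mathcal E}\mathcal A$ with
$$\Delta\alpha=\alpha_1+\alpha_2,\qquad \Delta\beta=\beta_1+\beta_2,\qquad \Delta v=v_1+v_2+\alpha_1\alpha_2-\beta_1\beta_2 .$$

### 2.2. The algebra $\mathcal B$ and its resolution

Consider the quiver with vertices $\mathsf v,\mathsf h$, arrows $S\colon\mathsf v\to\mathsf h$ and $\bar S\colon\mathsf h\to\mathsf v$, and loops $D$ at $\mathsf v$ and $\bar D$ at $\mathsf h$. Paths are written from left to right. Let $\hat{\mathcal B}$ be its path algebra modulo
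$$DS=S\bar D=\bar D\bar S=\bar SD=0 .$$
This is the algebra of Kotelskiy, Watson and Zibrowius [KWZ19]. Let $\mathcal B$ be the algebra obtained by omitting the arrow $\bar D$. Then $1_{\mathsf v}\mathcal B1_{\mathsf v}=\mathcal E$, with $p=D$ and $r=S\bar S$.

A *word* is a finite segment of the periodic sequence $\dots,D,S,\bar D,\bar S,D,\dots$. There is also an empty word at each vertex. Since the relations are quadratic monomials, $\hat{\mathcal B}$ has a projective bimodule resolution $\hat{\mathcal R}$ with one generator of degree $-n$ for each word of length $n$ [Ba97]. Its differential is
$$d[f_1|\cdots|f_n]=f_1[f_2|\cdots|f_n]+(-1)^n[f_1|\cdots|f_{n-1}]f_n .$$
In the same way, the words without $\bar D$ give a resolution $\mathcal R$ of $\mathcal B$. The longest such word is $[\bar S|D|S]$, so **$\mathcal R$ vanishes in degrees below $-3$.**

**Lemma 2.3.** *The following table, extended by zero in degrees below $-3$, defines a chain map of $\mathcal E$-bimodules $\iota\colon\mathcal A\to1_{\mathsf v}\mathcal R1_{\mathsf v}$. Here $\xi_p=\alpha-\beta$, $\xi_r=\alpha+\beta$ and $w_\pm=v\pm\frac12\xi_p\xi_r$.*

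| basis element | differential | image under $\iota$ |
|---|---|---|
| $1$ | $0$ | $[\ ]_{\mathsf v}$ |
| $\xi_p$ | $p-p'$ | $[D]$ |
| $\xi_r$ | $r-r'$ | $S[\bar S]+[S]\bar S$ |
| $w_+$ | $p\xi_r+r'\xi_p$ | $[D\vert S]\bar S$ |
| $w_-$ | $p'\xi_r+r\xi_p$ | $S[\bar S\vert D]$ |
| $\xi_pv$ | $pw_--p'w_+$ | $0$ |
| $\xi_rv$ | $rw_+-r'w_-$ | $S[\bar S\vert D\vert S]\bar S$ |

*Proof.* In each row, $d\iota=\iota d$ follows from $DS=\bar SD=0$. In degree $-4$ we have
$$d(v^2)=(p+p')\xi_rv+(r+r')\xi_pv,\qquad d(\xi_p\xi_rv)=(p-p')\xi_rv-(r-r')\xi_pv .$$
Both are killed by $\iota$, because $p$ and $p'$ annihilate $\iota(\xi_rv)$. ∎

### 2.3. Extendable maps

In a dg category, we write composition from left to right, with Koszul signs. A *$\mathcal B$-object* $F$ consists of objects $F\mathsf v,F\mathsf h$ and closed degree $0$ morphisms $F(S),F(\bar S),F(D)$ that satisfy the relations of $\mathcal B$ strictly. For two $\mathcal B$-objects,
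$$M(F,G):=\bigoplus_{X,Y\in\{\mathsf v,\mathsf h\}}\operatorname{Hom}(FX,GY)$$
is a complex of $\mathcal B$-bimodules.

**Definition 2.4.** A chain map of $\mathcal E$-bimodules $\rho\colon\mathcal A\to\operatorname{Hom}(F\mathsf v,G\mathsf v)$ is *extendable* if it is homotopic, as a bimodule map, to $\tau\circ\iota$ for some chain map of $\mathcal B$-bimodules $\tau\colon\mathcal R\to M(F,G)$.

In particular, an extendable map is homotopic to one that vanishes in degrees below $-3$.

Given $\rho_i\colon\mathcal A\to\operatorname{Hom}(F_{i-1}\mathsf v,F_i\mathsf v)$ for $i=1,2$, put $\rho_1*\rho_2=\mu\circ(\rho_1\otimes\rho_2)\circ\Delta$, where $\mu$ is composition.

**Proposition 2.5.** *If $\rho_1$ and $\rho_2$ are extendable, so is $\rho_1*\rho_2$.*

*Proof.* The complex $\mathcal R\otimes_{\mathcal B}\mathcal R$ is again a resolution of $\mathcal B$. Choose $\Delta'\colon\mathcal R\to\mathcal R\otimes_{\mathcal B}\mathcal R$ lifting the identity. The maps $(\iota\otimes\iota)\circ\Delta$ and $\Delta'\circ\iota$ from $\mathcal A$ to $1_{\mathsf v}(\mathcal R\otimes_{\mathcal B}\mathcal R)1_{\mathsf v}$ both lift the identity of $\mathcal E$, so they are homotopic by Lemma 2.1. If $\rho_i\simeq\tau_i\circ\iota$, then
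$$\rho_1*\rho_2\simeq\big(\mu\circ(\tau_1\otimes\tau_2)\circ\Delta'\big)\circ\iota. \qquad∎$$

## 3. The $\mathsf e$-operator and Seifert surfaces

### 3.1. Preliminaries

Let $[T]$ be Bar-Natan's complex of a tangle diagram $T$, in the category of dotted cobordisms with $X^2=0$ [BN05]. A dot has bidegree $(0,2)$, and $X_z$ denotes the dot at a point $z$. We use the following standard properties.

- Reidemeister moves induce homotopy equivalences, compatibly with planar composition. Dots at endpoints commute with all morphisms.
- A saddle between two arcs, followed by its reverse, is the sum of the dots on the two arcs.
- Attaching a crossing to two adjacent endpoints is invertible up to homotopy, by the second Reidemeister move. It therefore induces quasi-isomorphisms of Hom complexes.

For a link diagram $\Gamma$ with base point $*\in K$, let $\tilde C(\Gamma)$ be the Khovanov complex modulo the image of $X_*$.

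### 3.2. Dot-sliding homotopies

We follow [Sa26a, §3.2]; the homotopies themselves appear in [HN13, BS15]. Fix a checkerboard coloring. Put $\epsilon_z=\pm1$ according to the color on the left of the oriented edge containing $z$, and put $x_z=\epsilon_zX_z$. The sign $\epsilon_z$ changes at each crossing.

For a crossing $c$, let $\chi_c$ be the reverse of its saddle map. It has bidegree $(-1,2)$. The $\chi_c$ anticommute, square to zero and commute with dots. For a passage through $c$ from $z$ to $z'$, put $\zeta=\epsilon_z\chi_c$. Then
$$[d,\zeta]=x_z-x_{z'},\qquad (x_z+x_{z'})\,\zeta=0. \tag{3.1}$$
The second identity holds because the saddle is connected and $\epsilon_{z'}=-\epsilon_z$.

For a path $\gamma$ from $z$ to $z'$ with passages $\zeta_1,\dots,\zeta_n$, put
$$\xi_\gamma=\sum_i\zeta_i,\qquad u_\gamma=\sum_{i<j}\zeta_i\zeta_j .$$
By (2.1) and (3.1),
$$[d,\xi_\gamma]=x_z-x_{z'},\qquad [d,u_\gamma]=(x_z+x_{z'})\,\xi_\gamma. \tag{3.2}$$
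Reversing $\gamma$ negates both $\xi_\gamma$ and $u_\gamma$. If $\gamma$ is a concatenation of paths $\gamma_i$, then
$$u_\gamma=\sum_iu_{\gamma_i}+\sum_{i<j}\xi_{\gamma_i}\xi_{\gamma_j}. \tag{3.3}$$

**Definition 3.1.** Let $\mathsf e:=u_\gamma$, where $\gamma$ runs once around $K$ starting at $*$.

By (3.2), $\mathsf e$ is a chain map of $\tilde C(\Gamma)$, of bidegree $(-2,4)$. It does not depend on the coloring.

### 3.3. Invariance

For knots, the following is part of [Sa26a].

**Proposition 3.2.** *The $\mathbb Q[\mathsf e]$-module $\widetilde{Kh}(L,K)$ is an invariant of $(L,K)$.*

*Proof.* It suffices to treat a Reidemeister move $W\to W'$ away from $*$. Let $f\colon[W]\to[W']$ be the homotopy equivalence. As an unoriented tangle, $W$ is isotopic to a braid. Hence $\operatorname{Hom}([W],[W'])$ has homology only in degree $0$.

Let $\mathcal A_W$ be the free graded-commutative algebra, over the ring of endpoint dots, on symbols $\xi_\gamma,u_\gamma$ for the strands $\gamma$ of $K$ in $W$, with differential (3.2). It acts on both $[W]$ and $[W']$. Composing these actions with $f$ gives two maps $\mathcal A_W\to\operatorname{Hom}([W],[W'])$. They are homotopic by Lemma 2.1.

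Tensor this homotopy with the dga $\mathcal O$ generated by the dots and the $\chi_c$ outside $W$, and set $x_*=0$. By (2.1), formula (3.3) defines a cycle in $\mathcal O\otimes\mathcal A_W$. Its two images are $f\circ\mathsf e$ and $\mathsf e\circ f$. ∎

**Lemma 3.3.** *For the connected sum along the marked components,*
$$\nu(L_1\#L_2,\,K_1\#K_2)\ge\nu(L_1,K_1)+\nu(L_2,K_2).$$

*Proof.* The reduced complex is the tensor product, and $\mathsf e=\mathsf e_1+\mathsf e_2+\xi_1\xi_2$ by (3.3). The $\xi_i$ are closed and square to zero. So the component of $\mathsf e^{k+l}$ of homological degrees $-2k$ and $-2l$ in the two factors is $\binom{k+l}{k}\mathsf e_1^k\otimes\mathsf e_2^l$. ∎

### 3.4. Sliding a cut along a band

A *band* in $\Gamma$ is a thin immersed rectangle whose long sides are oppositely oriented paths in $K$. We require that every strand meeting it crosses it completely, passing over both sides or under both sides. These strands may include the sides of the band itself.

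Direct the band along one side $\gamma$, and let $\gamma'$ be the other side, oriented as in $K$. By (3.2), we obtain an action $\rho$ of $\mathcal A$ on $\tilde C(\Gamma)$ by setting
$$\rho(\alpha)=\xi_\gamma,\qquad\rho(\beta)=-\xi_{\gamma'},\qquad\rho(v)=u_\gamma+u_{\gamma'} . \tag{3.4}$$
Here $a,b$ act by the $x_z$ at the start of the band, and $a',b'$ by those at its end. By (3.3), the action for a concatenation of bands is the $*$-product of their actions.

Fix finitely many marked points $z$ away from the interior of the band, including its four corners and $*$. Let $R=\mathbb Q[x_z]/(x_z^2,\,x_*)$.

**Proposition 3.4.** *The map $\rho\colon\mathcal A\to\operatorname{End}_R(\tilde C(\Gamma))$ is homotopic, as a map of $\mathcal E$-bimodules, to a map that vanishes in degrees below $-3$.*

*Proof.* Suppose strands cross the band $n$ times. Choose cross-sections $0,\dots,n$ separating these crossings.

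**Step 1.** *Define $\mathcal B$-objects.* Let $F_j\mathsf v=\tilde C(\Gamma)$. Let $F_j\mathsf h$ be the reduced complex of the diagram in which the band is cut at the $j$-th cross-section. The two sides of the band have the same sign $\epsilon$ there, since they are oppositely oriented. Write $X_1,X_2$ for the dots on the two sides. Let $F_j(S)$ be the saddle that makes the cut, let $F_j(\bar S)$ be $\epsilon$ times its reverse, and let $F_j(D)=\epsilon(X_1-X_2)$.

The relations of $\mathcal B$ hold strictly, and $F_j(S\bar S)=\epsilon(X_1+X_2)$. So $F_j$ is a $\mathcal B$-object in complexes of $R$-modules, and it restricts to the dot action of $\mathcal E$ at the cross-section. We have $\rho=\rho_1*\cdots*\rho_n$, where $\rho_j$ belongs to the segment from $j-1$ to $j$. By Proposition 2.5, it suffices to show that each $\rho_j$ is extendable.

**Step 2.** *Localize.* The segment and the strand crossing it form a tangle $W$ with six ends and two crossings. The objects $F=F_{j-1}$ and $G=F_j$, and the map $\rho_j$, are all defined in the Bar-Natan category of this disc. We prove extendability there. The resulting maps and homotopies are then $R$-linear after gluing.

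Up to orientations, $W$ is a braid. For $X\in\{\mathsf v,\mathsf h\}$, the complexes $FX$ and $GX$ are obtained by composing $[W]$ with a crossingless tangle, on one side or on the other. Moreover $F\mathsf v=G\mathsf v$, and $F\mathsf h\simeq G\mathsf h$ by two second Reidemeister moves. So the homology of $\operatorname{Hom}(FX,GY)$ is a morphism space between crossingless tangles. In particular, $M(F,G)$ has homology only in degree $0$. For $X\ne Y$, its part of quantum degree $1$ is one-dimensional, spanned by the saddle.

**Step 3.** *Construct a natural transformation on homology.* Let $\theta_{\mathsf v}=\mathrm{id}$. By Step 2, we can rescale an equivalence $\theta_{\mathsf h}\colon F\mathsf h\to G\mathsf h$ so that $F(S)\theta_{\mathsf h}\simeq G(S)$. Also $\theta_{\mathsf h}G(\bar S)\simeq\lambda F(\bar S)$ for some scalar $\lambda$. Hence $G(r)\simeq\lambda F(r)$.

By (3.1), $G(r)\simeq F(r)$ and $G(D)\simeq F(D)$. Since $F(r)\not\simeq0$, we get $\lambda=1$. Thus $1\mapsto\theta_{\mathsf v}+\theta_{\mathsf h}$ defines a bimodule map $\mathcal B\to H^0M(F,G)$.

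**Step 4.** *Lift.* By Lemma 2.1, this map lifts to $\tau\colon\mathcal R\to M(F,G)$. Both $\tau\circ\iota$ and $\rho_j$ send $1$ to the class of the identity of $[W]$. By Lemma 2.1 again, they are homotopic. ∎

### 3.5. Proof of Theorem 2

Write the surface as a disc with $2g$ thin bands, with all $m$ intersection points in the disc. Make the disc small and flat. The surface is orientable, so each band has an integer number of full twists, and we replace these by curls. In the resulting diagram, $K$ is a concatenation of the $4g$ sides of the bands and of $2m$ single passages, two for each strand that pierces the disc.

Mark the points $z_0=*,z_1,\dots,z_n=*$ between consecutive pieces, and let $R$ be the corresponding ring. Then $R$ is central in $E=\operatorname{End}_R(\tilde C(\Gamma))$. Let $\mathcal O\subset E$ be the dga generated by $R$ and the $2m$ single passages. It vanishes in degrees below $-2m$. For each band $B$, put $\mathcal A_B=R\otimes_{\mathcal E\otimes\mathcal E}\mathcal A$. The actions (3.4) combine into a map of dgas
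$$\rho\colon\ \mathcal U:=\mathcal O\otimes_R\bigotimes_B\mathcal A_B\longrightarrow E .$$

Let $\omega_i\in\mathcal U$ be $\alpha_B$, $-\beta_B$ or a single passage, according to the $i$-th piece of $K$. Put
$$U=\sum_Bv_B+\sum_{i<j}\omega_i\omega_j . \tag{3.5}$$
Then $\rho(U)=\mathsf e$ by (3.3). By (2.1) and (3.1), $dU=2x_*\sum_i\omega_i=0$.

Now apply Proposition 3.4 to each band, and extend the homotopies $R$-linearly. Composition is an $R$-multilinear chain map on $E$. So $\rho$ is homotopic to a chain map $\rho'$ that vanishes in degrees below $-2m-3\cdot2g$. The cycle $U^{3g+m+1}$ has degree $-6g-2m-2$. Therefore
$$\mathsf e^{3g+m+1}=\rho(U^{3g+m+1})\simeq\rho'(U^{3g+m+1})=0 . \qquad∎$$

## 4. Diagrammatic computations

We now prove Theorem 3. For the two-crossing diagram of the Hopf link, $\mathsf e$ is a merge followed by a split, up to sign. It carries the generator $1\otimes1$ at one end of the reduced complex to the generator $\pm1\otimes X$ at the other end. So $\nu=1$, which settles $(g,m)=(0,1)$. By Lemma 3.3 and Theorem 2, it remains to find an example with $(g,m)=(1,0)$ and $\mathsf e^3\ne0$.

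### 4.1. The links $L_n$

Let $\Sigma$ be the standard torus in $S^3$ with a disc removed, written as a square with two bands $A$ and $B$. Let $K=\partial\Sigma\times\{1\}$ and $K'=\partial\Sigma\times\{0\}$ in $\Sigma\times[0,1]$, with opposite orientations. Each of the two handles of $\Sigma\times[0,1]$ carries four strands.

Choose a diagram with a box on each handle, in which these strands are parallel and lie in the order $K,K,K',K'$. We call the four ends of the boxes *faces*. Let $L_n$ be obtained by filling each box with the braid $T_n$ of $n$ full twists. This amounts to re-embedding the handlebody. So $K$ still bounds a genus one surface disjoint from $K'$.

**Proposition 4.1.** *For a suitable sign of the twists and all large $n$, we have $\mathsf e^3\neq0$ on $\widetilde{Kh}(L_n,K)$.*

On a face, let $\mathsf v$ be the crossingless matching that joins $K$ to $K'$, and let $\mathsf h$ be the other one. Khovanov's arc algebra [Kh02] on these two matchings is
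$$\mathcal H=\hat{\mathcal B}/(c),\qquad c=(S\bar S)^2+(\bar SS)^2+D^2+\bar D^2 .$$
Here $S,\bar S$ are the saddles, of quantum degree $1$, and $D,\bar D$ are the differences of the two dots, of quantum degree $2$. The element $c$ is central and is not a zero divisor.

A tangle made of two matchings, one on each face of a box, represents a projective $\mathcal H$-bimodule. We use the following theorem of Rozansky [Ro10]; see also [Wi21].

> There is a complex $\mathcal P$ of such tangles that represents a projective bimodule resolution of $\mathcal H$, with the following property. For a suitable sign of the twists, each $k$, and all large $n$, the complex $[T_n]$ is homotopy equivalent to a complex that agrees with $\mathcal P$ in degrees $\ge-k$.

Putting matchings on all four faces gives an unlink, since the resulting curves lie on the boundary of a ball. If $k$ faces carry $\mathsf h$, the unlink has $4-k$ components for $k\le3$, and two components for $k=4$. The reduced complexes of these diagrams form a complex $N'$ of modules over four copies of $\mathcal H$. Its homology $N$ lies in degree $0$. Normalize the quantum grading so that $N(\mathsf v,\mathsf v,\mathsf v,\mathsf v)$ begins in degree $0$, with generator $\mathbf 1$.

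**Lemma 4.2.**

1. *Fix the matchings on three faces, at least one of them being $\mathsf v$. For the remaining face, the saddles and $D$ give an exact sequence*
$$0\to N(\mathsf h)\to N(\mathsf v)\xrightarrow{D}N(\mathsf v)\to N(\mathsf h)\to0,$$
*and $\bar D$ acts on $N(\mathsf h)$ as zero.*
2. *If both faces of one box carry $\mathsf h$, then $N\cong q^2\,\mathcal H/X\mathcal H$ as a bimodule for the other box. Here $X$ is the dot at an endpoint.*
3. *If $k$ faces carry $\mathsf h$, the lowest degree of $N$ is $k$ for $k\le3$, and $2$ for $k=4$. The four saddles carry $\mathbf 1$ to a nonzero multiple of $\bar SS\in\mathcal H/X\mathcal H$.*

*Proof.* The unreduced homologies are free over $V=\mathbb Q[X]/X^2$, acting at the base point. So we may compute without reduction and then take the quotient.

In (1), the tangle outside the remaining face is isotopic to a crossingless one. Up to tensor factors $V$, the sequence is
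$$0\to V\xrightarrow{\text{split}}V\otimes V\xrightarrow{X_1-X_2}V\otimes V\xrightarrow{\text{merge}}V\to0,$$
which is exact. The loop $\bar D$ kills the image of the merge, which is all of $N(\mathsf h)$.

In (2), the tangle outside the other box consists of four unknotted parallel strands that close up the box. By adding full twists to the fixed part of the diagram, we may assume that they are untwisted. Such a closure gives the bimodule $\mathcal H$.

Finally, the first three saddles are merges. These have degree $1$ and preserve the lowest generator. This determines the shift in (2), and (3) follows. ∎

### 4.2. Reduction to algebra

Let
$$\mathcal K=N\otimes\hat{\mathcal R}\otimes\hat{\mathcal R},$$
with one copy of $\hat{\mathcal R}$ for each box, and the tensor product taken over the four actions of $\hat{\mathcal B}$. It is spanned by elements $y\otimes[w_A]\otimes[w_B]$, where the four matchings of $y$ are the ends of the words $w_A,w_B$. The differential removes a first or last letter and lets it act on $y$. Put
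$$\Theta=\bar SS\otimes[\bar S|D|S]\otimes[\bar S|D|S]\in\mathcal K^{-6,12}.$$
The comparison map $\hat{\mathcal R}\to\mathcal P$ gives a chain map $\mathcal K\to N\otimes\mathcal P\otimes\mathcal P$.

**Lemma 4.3.** *The element $\Theta$ is a cycle. If its image in $H(N\otimes\mathcal P\otimes\mathcal P)$ is nonzero, then Proposition 4.1 holds.*

*Proof.* The part of the diagram outside the boxes is fixed. So for large $n$, Rozansky's theorem identifies $\widetilde{Kh}^{-6}(L_n,K)$ with $H^{-6}(N'\otimes\mathcal P\otimes\mathcal P)$. The quasi-isomorphisms $N'\leftarrow\tau_{\le0}N'\to N$ identify this with $H^{-6}(N\otimes\mathcal P\otimes\mathcal P)$.

The two strands of $K$ in a box define an action $\rho$ of $\mathcal A$ on $[T_n]$, by the formulas (3.4). Let $\mathsf V$ be the tangle with $\mathsf v$ on both faces. Since $\iota$ vanishes below degree $-3$, the composite $\mathcal A\to1_{\mathsf v}\mathcal R1_{\mathsf v}\to1_{\mathsf v}\mathcal P1_{\mathsf v}$ induces a chain map
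$$\iota_n\colon\mathcal A\to\operatorname{Hom}(\mathsf V,[T_n]).$$
The sign $\epsilon$ is the same at the four ends of $K$ on the box. If it is $-1$, we first apply the automorphism of $\mathcal A$ that negates $a,b,a',b',\alpha,\beta$. This affects only the sign of the final answer.

The target of $\iota_n$ is the complex of an unlink, with homology in degree $0$. By Lemma 2.1, $\iota_n$ is homotopic to the map obtained by letting $\mathcal A$ act, through $\rho$, on the cycle $\iota_n(1)$.

Let $y_0\in N'$ be a cycle representing $\mathbf 1$. Let $y\in\tilde C(L_n)$ be its image under $\iota_n(1)$ in both boxes. Let $\mathcal O$ be the dga of dots and homotopies $\chi_c$ outside the boxes. As in (3.5), $\mathsf e$ is the image of a cycle $U\in\mathcal O\otimes\mathcal A_A\otimes\mathcal A_B$. By the previous paragraph, $\mathsf e^3y$ is homologous to the image of $U^3$ under
$$o\otimes w\otimes w'\mapsto o\,y_0\otimes\iota(w)\otimes\iota(w').$$

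In the passage from $\tau_{\le0}N'$ to $N$, all terms involving an outside crossing vanish. We may therefore take
$$U=v_A+v_B+\sum_{i<j}\omega_i\omega_j,\qquad(\omega_1,\dots,\omega_4)=(\alpha_A,\alpha_B,-\beta_A,-\beta_B).$$
By Lemma 2.3, only the coefficient of $(\xi_rv)_A(\xi_rv)_B$ in $U^3$ matters. Setting $\xi_p=0$ turns $U$ into $v_A+v_B+\frac12\xi_{r,A}\xi_{r,B}$, so this coefficient is $3$. By Lemma 4.2(3), the image of $U^3$ in $\mathcal K$ is a nonzero multiple of $\Theta$. Both assertions follow. ∎

### 4.3. Non-vanishing

**Lemma 4.4.** *The cycle $\Theta$ is not a boundary in $\mathcal K$.*

*Proof.* Write $w_0=[\bar S|D|S]$, and suppose $\Theta=dY$ with $Y\in\mathcal K^{-7,12}$. Let $Y_A$ be the part of $Y$ with $w_B=w_0$, and let $Y_B$ be the part with $w_A=w_0$. Let $d_A,d_B$ be the parts of $d$ that shorten $w_A,w_B$. Then $\Theta$ is the sum of the $(w_0,w_0)$-components of $d_AY_A$ and $d_BY_B$. We show that the first of these is zero. The second is treated symmetrically.

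Consider a component $(w,w_0)$ of $dY$, where $w\ne w_0$ has length three. Then $w$ has an end at $\mathsf v$. A contribution of $d_B$ to this component removes a letter $\bar D$, which acts as zero by Lemma 4.2(1). So the $(w,w_0)$-component of $d_AY_A$ vanishes for the three such words $w$.

There are four words of length four, and they are cyclic rotations of each other. By degree and Lemma 4.2(2), their coefficients in $Y_A$ are scalar multiples of identity elements. Call the scalars $\lambda_1,\dots,\lambda_4$, in cyclic order. We have
$$d\big(1\otimes[f_1|f_2|f_3|f_4]\big)=f_1\otimes[f_2|f_3|f_4]+f_4\otimes[f_1|f_2|f_3].$$
So the four components of $d_AY_A$ are $\lambda_i+\lambda_{i+1}$ times an arrow. All four arrows are nonzero in $\mathcal H/X\mathcal H$. Thus three of the sums $\lambda_i+\lambda_{i+1}$ vanish. Their alternating sum is zero, so the fourth vanishes too. ∎

**Lemma 4.5.** *We have $H^{i,j}(\mathcal K)=0$ whenever $2i+j=-2$ and $i\ge-5$.*

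*Proof.* Let $\sigma_A,\sigma_B$ count the letters $S,\bar S$ in the two words. A term $y\otimes[w_A]\otimes[w_B]$ has
$$2i+j=\deg y-\sigma_A-\sigma_B .$$

First suppose that one word, say $w_B$, has both ends at $\mathsf h$. Then $\sigma_B$ is even. By Lemma 4.2(3), $\deg y\ge2$, and $\deg y\ge3$ if $\sigma_A$ is odd. So $2i+j=-2$ forces $2\lfloor\sigma_A/2\rfloor+\sigma_B\ge4$. A word with $\sigma$ such letters has length at least $2\sigma-1$, so the total length is at least $6$. Hence no such terms occur in our range.

Now filter $\mathcal K$ by the number of letters $\bar D$. The associated graded complex splits according to the number of these letters in each word.

If neither word contains $\bar D$ and neither has both ends at $\mathsf h$, then $\sigma_A+\sigma_B$ is the number of faces carrying $\mathsf h$. So $2i+j\ge0$.

Suppose instead that $w_A$ contains $\bar D$. The part of $w_A$ after its last $\bar D$ is one of $\emptyset,\ \bar S,\ \bar SD,\ \bar SDS$. Filter further by the length of the rest of $w_A$ plus the length of $w_B$. The remaining differential shortens this final part, and it is the sequence of Lemma 4.2(1). It is exact unless both ends of $w_B$ are at $\mathsf h$, which we have excluded. The case where $w_B$ contains $\bar D$ is symmetric. ∎

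*Proof of Proposition 4.1.* Let $\bar{\mathcal R}=\mathcal H\otimes_{\hat{\mathcal B}}\hat{\mathcal R}\otimes_{\hat{\mathcal B}}\mathcal H$. Its homology is $\operatorname{Tor}^{\hat{\mathcal B}}(\mathcal H,\mathcal H)$, which is $\mathcal H$ in degree $0$ and $q^4\mathcal H$ in degree $-1$. So there is an exact triangle of complexes of projective bimodules
$$q^4\mathcal P[1]\to\bar{\mathcal R}\to\mathcal P\to q^4\mathcal P[2].$$
Write $h(Y,Z)=H(N\otimes Y\otimes Z)$, so that $h(\bar{\mathcal R},\bar{\mathcal R})=H(\mathcal K)$. We obtain exact sequences
$$h^{i+1,j-4}(\mathcal P,Z)\to h^{i,j}(\bar{\mathcal R},Z)\to h^{i,j}(\mathcal P,Z)\to h^{i+2,j-4}(\mathcal P,Z),$$
and likewise in the second variable.

All these groups vanish for $i>0$. By descending induction on $i$, the vanishing in Lemma 4.5 passes to $h(\mathcal P,\bar{\mathcal R})$, and then to $h(\mathcal P,\mathcal P)$. In particular, both vanish in bidegree $(-5,8)$. Hence
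$$H^{-6,12}(\mathcal K)\to h^{-6,12}(\mathcal P,\bar{\mathcal R})\to h^{-6,12}(\mathcal P,\mathcal P)$$
is injective. Lemmas 4.3 and 4.4 now give the proposition, and with it Theorem 3. ∎

## 5. Relation with HOMFLY–PT homology

### 5.1. Canonical genus

For the surfaces produced by Seifert's algorithm, a better bound already holds on the chain level.

**Proposition 5.1.** *If Seifert's algorithm applied to a knot diagram gives a surface of genus $g$, then $\mathsf e^{g+1}=0$ on its complex.*

*Proof.* The two passages through a crossing $c$ are $\eta_c$ and $-\eta_c$, where $\eta_c=\pm\chi_c$. So $\mathsf e=2\sum\eta_c\eta_{c'}$, summed over the pairs of crossings met in the order $c,c',c,c'$.

Attach untwisted bands to a disc along the chords of the Gauss diagram. The sum above is the intersection form of the resulting surface, whose boundary components correspond to the Seifert circles. If there are $n$ crossings and $s$ Seifert circles, the form has rank $n-s+1=2g$. Its $(g+1)$-st exterior power is therefore zero. ∎

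### 5.2. Proof of Theorem 4

We use three known results on the reduced HOMFLY–PT homology of a knot.

- It carries an operator $e$ such that $e^i$ is an isomorphism from quantum degree $-2i$ to quantum degree $2i$ [GHM24].
- Under Rasmussen's spectral sequence to the reduced Khovanov homology of the mirror, $e$ induces $\mathsf e$ [CG24], [Sa26a, Theorem 4].
- For two-bridge knots, this spectral sequence has no nonzero differentials [Ra15].

A two-bridge knot $K$ of genus $g$ is alternating, so its Conway polynomial has degree $2g$. Thus the HOMFLY–PT homology of its mirror is nonzero in quantum degree $2g$, and the three results give $\nu(K)\ge g$. Seifert's algorithm attains the genus of an alternating knot, so Proposition 5.1 gives $\nu(K)=g$.

Consider the two-bridge knot $C(2,\dots,2,-2,\dots,-2)$, with $k+2$ positive and $k$ negative entries. It has genus $k+1$, and it has unknotting number one [KaMu86]. Finally, for a two-bridge knot $K$, the ribbon knot $K\#{-K}$ has $\nu\ge2g(K)$ by Lemma 3.3. ∎

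**Example 5.2.** According to the computer calculation in [Sa26a, §6.2], the Kinoshita–Terasaka knot has $\nu=2$. Its $n$-fold connected sum is a ribbon knot with trivial Alexander polynomial and $\nu\ge2n$. So Theorem 1 can give an arbitrarily large bound where the slice genus and the Alexander polynomial give nothing.

### 5.3. Failure for HOMFLY–PT homology

**Proposition 5.3.** *The nilpotency order of $e$ on reduced HOMFLY–PT homology is unbounded among knots of genus one.*

*Proof.* For odd $n\ge3$, a Whitehead double of $T(2,n)$ has genus one, and its HOMFLY–PT polynomial has $z$-degree $2n$ [Tr02]. Its homology is therefore nonzero in quantum degree $2n$, so $e^n\neq0$. ∎

By Theorem 1, $\mathsf e^4=0$ on the reduced Khovanov homology of all these knots.

## References

- [Al19] A. Alishahi, *Unknotting number and Khovanov homology*, Pacific J. Math. 301 (2019).
- [AD19] A. Alishahi, N. Dowlin, *The Lee spectral sequence, unknotting number, and the knight move conjecture*, Topology Appl. 254 (2019).
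- [Ba97] M. Bardzell, *The alternating syzygy behavior of monomial algebras*, J. Algebra 188 (1997).
- [BN05] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).
- [BS15] J. Batson, C. Seed, *A link-splitting spectral sequence in Khovanov homology*, Duke Math. J. 164 (2015).
- [CG24] A. Chandler, E. Gorsky, *Structures in HOMFLY-PT homology*, Exp. Math. 33 (2024).
- [Co26] *Khovanov homology obstructs smooth sliceness of the Conway knot*, arXiv:2612.13936.
- [Do24] N. Dowlin, *A spectral sequence from Khovanov homology to knot Floer homology*, J. Amer. Math. Soc. 37 (2024).
- [GH22] E. Gorsky, M. Hogancamp, *Hilbert schemes and y-ification of Khovanov–Rozansky homology*, Geom. Topol. 26 (2022).
- [GHM24] E. Gorsky, M. Hogancamp, A. Mellit, *Tautological classes and symmetry in Khovanov–Rozansky homology*, Duke Math. J. 173 (2024).
- [KaMu86] T. Kanenobu, H. Murakami, *Two-bridge knots with unknotting number one*, Proc. Amer. Math. Soc. 98 (1986).
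- [Kh00] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000).
- [Kh02] M. Khovanov, *A functor-valued invariant of tangles*, Algebr. Geom. Topol. 2 (2002).
- [KM11] P. Kronheimer, T. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011).
- [KWZ19] A. Kotelskiy, L. Watson, C. Zibrowius, *Immersed curves in Khovanov homology*, arXiv:1910.14584.
- [LS14] R. Lipshitz, S. Sarkar, *A refinement of Rasmussen's s-invariant*, Duke Math. J. 163 (2014).
- [LV22] D. López-Neumann, R. van der Veen, *Genus bounds for twisted quantum invariants*, arXiv preprint (2022).
- [Mo86] H. Morton, *Seifert circles and knot polynomials*, Math. Proc. Cambridge Philos. Soc. 99 (1986).
- [HN13] M. Hedden, Y. Ni, *Khovanov module and the detection of unlinks*, Geom. Topol. 17 (2013).
- [Oh07] T. Ohtsuki, *On the 2-loop polynomial of knots*, Geom. Topol. 11 (2007).
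- [OS04] P. Ozsváth, Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).
- [Ra10] J. Rasmussen, *Khovanov homology and the slice genus*, Invent. Math. 182 (2010).
- [Ra15] J. Rasmussen, *Some differentials on Khovanov–Rozansky homology*, Geom. Topol. 19 (2015).
- [Ro10] L. Rozansky, *A categorification of the stable SU(2) Witten–Reshetikhin–Turaev invariant of links in $S^2\times S^1$*, arXiv:1011.1958.
- [Sa26a] T. Sano, *A y-ification of Khovanov homology*, arXiv:2602.17435.
- [Sa26b] T. Sano, *y-ified Khovanov homology, Koszul duality, and knot concordance*, arXiv:2612.02249.
- [Sar20] S. Sarkar, *Ribbon distance and Khovanov homology*, Algebr. Geom. Topol. 20 (2020).
- [Tr02] J. Tripp, *The canonical genus of Whitehead doubles of a family of torus knots*, J. Knot Theory Ramifications 11 (2002).
- [Wi21] M. Willis, *Khovanov homology for links in $\#^r(S^2\times S^1)$*, Michigan Math. J. 70 (2021).
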